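# Random XY spin chains with correlated couplings: exact results for a line of critical exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of critical spin-1/2 XY chains in which the random $x$ and $y$ couplings of a bond have an arbitrary correlation $\rho$. The random XY and XX chains are the points $\rho=0$ and $\rho=1$. We prove, for any strength of disorder, that the bulk and end-to-end decay exponents of the average spin correlations exist and depend on the coupling distribution only through $\rho$. The transverse bulk exponent is identified with a persistence exponent of planar Brownian motion. It is continuous and strictly increasing, from $(3-\sqrt5)/2$ at $\rho=-1$ through $3-\sqrt5$ at $\rho=0$ to $2$ at $\rho=1$. The longitudinal exponents are $2\pi/\arccos(-\rho)$ in the bulk and half of this at the surface, as predicted by Roberts and Motrunich. No renormalization approximation is used.

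## I. Introduction

Quenched disorder drives many critical quantum spin chains to infinite-randomness fixed points. Typical correlations are then very small, and averages are carried by rare samples. The standard tool is the strong-disorder renormalization group (RG) of Ma, Dasgupta and Hu [1]. Fisher solved it for antiferromagnetic chains [2] and for the transverse Ising chain [3], and Fisher and Young treated end-to-end correlations [4].

Iglói, Juhász and Rieger [5] related the rare samples to surviving random walks. Their scaling theory gives the bulk and surface exponents of two models: the XY chain with independent couplings $J^x,J^y$, and the XX chain with $J^x=J^y$. These values are hard to test numerically because of strong finite-size effects [6].

The two models are not isolated fixed points. Slagle, You and Xu [7] reported varying exponents in random XYZ chains. Roberts and Motrunich [8] then showed, within the RG, that a correlation between $J^x$ and $J^y$ is exactly marginal, and they obtained the longitudinal exponents from a random walk in a wedge. The transverse exponent, which governs the order parameter, was estimated numerically. We know of no analytic treatment of it between the two solved points.

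In this paper we treat the whole line, including negative correlations, for the exact ground state. The main new result concerns the transverse exponent: we prove that it exists, is universal, and varies continuously and strictly monotonically. We also prove the longitudinal formulas of [8]. The exponents of [5] follow as special cases.

The random-walk picture is that of [5,8]. Its formulation through Brownian extrema comes from Le Doussal, Monthus and Fisher [9], and we use a theorem of Cheliotis [10] to evaluate one point of the line. Collin, Giacomin and Hu [11] made a related comparison between an exact solution and Brownian extrema for the classical random-field Ising chain.

Section II defines the model and its fermion representation. Section III bounds the correlations of a given sample. The exponents are stated and derived in Section IV, and the transverse one is analyzed in Section V. Section VI is a discussion, and the technical estimates are proved in the Appendices.

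## II. The model and its free-fermion representation

### A. The XY chain with correlated couplings

We consider an open chain of even length $L$,

$$H=\sum_{l=1}^{L-1}\left(J_l^xS_l^xS_{l+1}^x+J_l^yS_l^yS_{l+1}^y\right).$$

The pairs $(J_l^x,J_l^y)$ are independent and identically distributed. We assume $0<J^\mu\le J_{\max}$ and $[(J^\mu)^{-a}]_{\rm av}<\infty$ for some $a>0$. The chain is critical, $[\ln J^x]_{\rm av}=[\ln J^y]_{\rm av}$, and its couplings are not both constant. Define

$$\rho=\frac{2\,{\rm cov}(\ln J^x,\ln J^y)}{{\rm var}\ln J^x+{\rm var}\ln J^y}\in[-1,1].$$

Independent couplings have $\rho=0$. The value $\rho=1$ means $J^x=J^y$, and $\rho=-1$ means that $J^xJ^y$ is constant.

Let $C^\mu(r)=\langle S_l^\mu S_{l+r}^\mu\rangle$. We take $r$ odd, since $C^z$ vanishes for even $r$. *Bulk* correlations have both sites at least $5r$ from the ends. Our estimates are uniform in such $l$ and $L$, so they also hold in the thermodynamic limit. *End-to-end* correlations have $l=1$ and $r=L-1$.

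### B. Two Majorana chains

The Jordan–Wigner transformation [12] splits $H$ into two Majorana chains $i=1,2$, each with one operator per site. Along each chain, $x$-bonds with hopping $J^x$ alternate with $y$-bonds with hopping $J^y$. An $x$-bond of one chain is a $y$-bond of the other.

For one chain, let $h$ be the symmetric tridiagonal matrix with zero diagonal and hoppings $h(j,j+1)=h_j$. It is invertible, so the ground state is unique. Up to fixed phases, the Majorana contractions are the entries of ${\rm sgn}\,h$. For an interval $I$ made of whole $x$-bonds, put

$$G(j,k)=|({\rm sgn}\,h)(j,k)|,\qquad \Sigma(I)=|\det({\rm sgn}\,h)_I|^{1/2}.$$

Thus the *string* $\Sigma(I)$ is the modulus of the determinant of the odd–even block on $I$. Wick's theorem gives

$$4|C^z|=G^1(l,l+r)\,G^2(l,l+r),\qquad 4|C^x|=\Sigma^1(I^1)\,\Sigma^2(I^2),\tag{1}$$

where $I^i$ is the union of the $x$-bonds of chain $i$ in $[l,l+r]$. For end-to-end correlations one string equals $1$. The other equals $G(1,L)$, because complementary minors of an orthogonal matrix have equal modulus.

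The string is also a spin correlation in a ferromagnetic transverse Ising chain (see the Appendix of [5]). The spins sit on the $y$-bonds, which supply the fields, and the $x$-bonds supply the exchange couplings. If the Majorana chain ends in $x$-bonds, the end spins are fixed to $+$.

After rotating every second spin by $\pi$ about the $z$ axis, the ground state is nonnegative in the $S^y$ basis. In that basis the entries of $S^x$ and $S^z$ have equal moduli, so

$$(-1)^rC^x\ge|C^z|.\tag{2}$$

The sign of $C^z$ is also the same in every sample, by Eq. (3) below. Hence $|[C^\mu]_{\rm av}|=[|C^\mu|]_{\rm av}$.

### C. The resolvent and the random potential

Label the sites of one chain so that $(j,j+1)$ is an $x$-bond for odd $j$. Define its *potential* by $V(j+1)-V(j)=\ln h_j$ on $x$-bonds and $-\ln h_j$ on $y$-bonds. Put $\psi_j=e^{V(j)}$ for odd $j$, $\psi_j=e^{-V(j)}$ for even $j$, and $c_j=\psi_j^2$. Then $h_j\psi_j\psi_{j+1}=1$.

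For $\omega>0$, let $f,g$ be the positive solutions of

$$f_{j+1}-f_{j-1}=\omega c_jf_j,\qquad g_{j-1}-g_{j+1}=\omega c_jg_j,$$

with $f$ vanishing just beyond the left end and $g$ just beyond the right end. On each sublattice $f$ increases and $g$ decreases. The quantity $Z=f_jg_{j+1}+f_{j+1}g_j$ is independent of $j$. Since $i^j\psi_jf_j$ and $i^{-j}\psi_jg_j$ solve $hu=i\omega u$, the resolvent $R_\omega=(h-i\omega)^{-1}$ satisfies

$$R_\omega(j,k)=i^{1+j-k}\psi_j\psi_k\frac{f_jg_k}{Z}\quad(j\le k),\qquad {\rm sgn}\,h=\frac2\pi\int_0^\infty{\rm Re}\,R_\omega\,d\omega.\tag{3}$$

Set $\lambda_j=f_j/f_{j+1}$ and $\mu_j=g_j/g_{j-1}$. For $j'\le j\le k'$, all of the same parity,

$$\lambda_j\le\frac1{\omega c_{j'}}+\omega\sum_{j'<n<j}c_n,\qquad \mu_j\le\frac1{\omega c_{k'}}+\omega\sum_{j<n<k'}c_n,\tag{4}$$

where $n$ runs over the opposite parity. Indeed, $f_j=f_{j'}+\omega\sum c_nf_n$, while $f_n\le f_{j+1}$ and $\omega c_{j'}f_{j'}\le f_{j+1}$. The second bound is the mirror image.

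Finally, let $\Theta_j=h_j|R_\omega(j,j+1)|=f_jg_{j+1}/Z$. The recursions telescope to $\omega\sum_{n\le j}c_nf_n^2=f_jf_{j+1}$ and $\omega\sum_{n>j}c_ng_n^2=g_jg_{j+1}$. Writing $\Pi$ for coordinate projections and $\|\cdot\|_2$ for the Hilbert–Schmidt norm, we get

$$\|\Pi_{\le j}R_\omega\Pi_{>j}\|_2\le\frac{\sqrt{\Theta_j}}{\omega},\qquad \Theta_j\le\lambda_j\mu_{j+1},\qquad |R_\omega(j,j)|\le c_j\min(\lambda_j,\mu_j).\tag{5}$$

## III. Rare regions and their correlations

The lemmas of this section are proved in the Appendices.

### A. Two-fermion contractions

A contraction is large when its sites are a minimum and a maximum of the potential, paired with each other.

**Lemma 1.** Let $j<k$, with $j$ even and $k$ odd. For the other parity, replace $V$ by $-V$.

(a) If $j\le p<q\le k$, with $p$ even and $q$ odd, then $G(j,k)\le e^{V(k)-V(j)-V(q)+V(p)}$.

(b) For even $j'<j$,
$$G(j,k)\le\frac4\pi\Big[e^{V(j')-V(j)}+\Big(\sum_{j'<n<j,\ n\ \rm odd}e^{2V(n)-2V(k)}\Big)^{1/2}\Big].$$
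The mirror bound holds to the right of $k$.

(c) Let $j'<j$ be odd and $k'>k$ be even. Let $S$ bound both
$$\sum_{j'<n<k,\ n\ \rm even}e^{2V(j)-2V(n)}\quad\text{and}\quad\sum_{j<n<k',\ n\ \rm odd}e^{2V(n)-2V(k)}.$$
If $V(j')\ge V(k)+\ln4S$ and $V(k')\le V(j)-\ln4S$, then $G(j,k)\ge1/(8\pi S)$. If $j$ or $k$ is an end of the chain, the corresponding condition is omitted and the sum stops there.

### B. The margin of a bond

For two paths $V_\pm$ starting at zero, let $M_\pm$ and $m_\pm$ be their running maxima and minima. Define the *margin*

$$\Delta(t,s)=\max\{M_+(t)-M_-(s),\ m_+(t)-m_-(s)\},\qquad \Delta_T=\min_{s,t\le T}\Delta(t,s).$$

For a $y$-bond $(a,a+1)$ we use the linearly interpolated paths $V_\pm(t)=V(a\pm t)-V(a)$. A very negative margin means that the potential descends across the bond on some scale. We need three properties.

**Monotonicity.** The margin does not decrease if $V_+$ is raised or $V_-$ is lowered pointwise. It is 1-Lipschitz in each path in the uniform norm.

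**Range form.** Let $\tau_\pm(w)$ be the first time at which $M_\pm-m_\pm=w$. Put $X_\pm(w)=M_\pm(\tau_\pm(w))$. Then

$$d(w):=X_+(w)-X_-(w)=\Delta(\tau_+(w),\tau_-(w)).\tag{6}$$

Conversely, $\Delta(t,s)<-u$ implies $d(w)<-u$ at $w=M_+(t)-m_+(t)$. This follows from $X_+(w)=M_+(t)$ and $X_-(w)\ge\min\{M_-(s),w+m_-(s)\}$.

**Gluing.** Suppose that

$$V_+(T)-M_-(T)\ge D,\qquad m_+(T)-V_-(T)\ge D,\qquad V_+(T)-V_-(T)\ge D+u,\tag{7}$$

and that the increments after time $T$ have margin at least $-u$ for a further time $T'$. Then $\Delta(t,s)\ge D$ whenever $T\le\max(s,t)\le T+T'$.

The first two inequalities settle the cases where only one time exceeds $T$. If both do, the third transfers the comparison of maxima or minima from the increments to the paths. The first two again control the extrema attained before $T$.

### C. Strings

Let $I=[a+1,b]$ be bounded by the $y$-bonds $(a,a+1)$ and $(b,b+1)$. Throughout, $C$ and $c$ denote positive constants.

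**Lemma 2.** Suppose $|\ln h_j|\le\ell$ within distance $|I|$ of $I$. If $\Delta_{|I|/4}\le-D$ at either bounding bond, then $\Sigma(I)\le C|I|e^{C\ell-D}$.

**Lemma 3.** Fix $0<\beta<\alpha\le J_{\max}$, and let $\delta=(1-\beta/\alpha)/6$. For each sufficiently small $\omega_0$ there are $n_0,\varepsilon_0,c>0$ such that $\Sigma(I)\ge c$ under the following conditions.

(i) Within distance $n_0$ of both ends of $I$, the $x$ and $y$ hoppings are within $\varepsilon_0$ of $\alpha$ and $\beta$.

(ii) For some $\omega_1<\omega_0$,
$$\int_{\omega_1}^{\omega_0}\big(\sqrt{\Theta_a}+\sqrt{\Theta_b}\big)\frac{d\omega}{\omega}+\Big(\sum_{j\in I}\omega_1|R_{\omega_1}(j,j)|\Big)^{1/2}\le\delta.$$

### D. Passage to Brownian motion

The two-step increments of $(V^1,V^2)$ are independent and centered, with exponential moments, equal variances and correlation $-\rho$. Zaitsev's multidimensional Komlós–Major–Tusnády theorem [13] therefore gives the following statement.

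For every $K$, a stretch of $O(r)$ bonds can be coupled to a planar Brownian motion of correlation $-\rho$, with uniform error at most $C_K\ln r$ outside an event of probability $r^{-K}$. We may also assume $|\ln h_j|\le C_K\ln r$ there. Disjoint stretches are coupled independently. Shifts by one site are absorbed in the error.

For lower bounds, we must continue a rare event to large distances without paying a power of $r$. Put

$$T_r=r/\ln^3r,\qquad \kappa=(\ln r)^{1/4}.$$

**Lemma 4.** Let $W$ be a vector Brownian motion whose covariance has $(1,\dots,1)$ in its range. Let $E$ be an event for the path on $[0,T_r]$, with probability at least $r^{-C}$. With probability at least ${\rm Prob}(E)\,r^{-o(1)}$, there is a path $\hat W\in E$ such that, componentwise on $[0,4r]$,

$$W(t)\ge\hat W(\min(t,T_r)),\qquad W(t)=\kappa\sqrt t+o(\kappa\sqrt r),$$

with a uniform, deterministic error bound.

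## IV. Critical properties

Let $W_+$ and $W_-$ be independent planar Brownian motions, with unit variances and correlation $-\rho$. Define

$$P_\rho(T)={\rm Prob}\{\Delta_T(W_+^i,W_-^i)\ge-1\ \text{for }i=1,2\},\qquad \eta^x(\rho)=-2\lim_{T\to\infty}\frac{\ln P_\rho(T)}{\ln T}.\tag{8}$$

**Theorem.** The limit (8) exists for all $\rho\in[-1,1]$. Under the assumptions of Section II A,

$$\big|[C^\mu(r)]_{\rm av}\big|=r^{-\eta+o(1)},$$

with the exponents of Table I. The function $\eta^x$ is continuous and strictly increasing on $[-1,1]$. Moreover, $(1-\rho)\eta^x(\rho)$ is at least $3-\sqrt5$ for $\rho\le0$, and at most $3-\sqrt5$ for $\rho\ge0$.

| | general $\rho$ | $\rho=-1$ | $\rho=0$ | $\rho=1$ |
|---|---|---|---|---|
| $C^x$, bulk | $\eta^x(\rho)$ | $(3-\sqrt5)/2$ | $3-\sqrt5$ | $2$ |
| $C^z$, bulk | $2\pi/\theta$ | $\infty$ | $4$ | $2$ |
| $C^x$, end-to-end | $1$ | $1$ | $1$ | $1$ |
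| $C^z$, end-to-end | $\pi/\theta$ | $\infty$ | $2$ | $1$ |

*Table I. Decay exponents, with $\theta=\arccos(-\rho)$. An infinite exponent means decay faster than every power. The last two columns are the values of [5].*

We now derive the table. The properties of the limit (8) are proved in Section V, independently of the spin chain.

### A. Longitudinal and end-to-end correlations

Put $j=l$ and $k=l+r$. These sites have opposite parity labels in the two chains. Lemma 1 therefore applies to the components of $U=\pm(V^1,-V^2)$, which have correlation $\rho$.

Let $q(T)$ be the probability that both components of such a Brownian motion stay above $-1$ until time $T$. A linear change of coordinates turns this into survival in a wedge of angle $\theta$. Hence $q(T)\asymp T^{-\pi/2\theta}$ [14]. For $\rho=-1$ the wedge becomes a strip and $q$ decays exponentially.

*Upper bound.* Fix a large $K$, and let $T'=r/\ln^4r$. By Gaussian estimates and the coupling, the following holds outside an event of probability $O(r^{-K})$. Each component of $U$ has range at least $\sqrt r/\ln r$ on $[j,k]$, and it varies by less than a third of this amount within distance $T'$ of $j$ or $k$.

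Suppose both contractions in (1) exceed $r^{-K}$. Lemma 1(a) gives, componentwise,

$$U(j)-C\ln r\le U\le U(k)+C\ln r\quad\text{on }[j,k].$$

Thus $U(k)-U(j)\ge\sqrt r/\ln r-2C\ln r$. The sum in Lemma 1(b) is then negligible for $j'\ge j-T'$. It follows that $U\ge U(j)-C\ln r$ on $[j-T',j]$, and likewise $U\le U(k)+C\ln r$ on $[k,k+T']$.

The four independent planar paths

$$U(j\pm t)-U(j),\qquad U(k)-U(k\pm t)\tag{9}$$

must therefore stay above $-C\ln r$ for time $T'$. This gives

$$[|C^z|]_{\rm av}\le q(cr/\ln^6r)^4+O(r^{-K}).$$

*Lower bound, $\rho>-1$.* Fix a small $\varepsilon>0$ and a large $A$, and put $T_0=\lfloor\ln^2r\rfloor$. Require each path in (9) to stay above $-\varepsilon\ln r$ until $T_0$, and to end between $A\ln r$ and $2A\ln r$. By Donsker's theorem this has probability bounded away from zero.

Continue each path by the coupling and Lemma 4, with $E$ the survival event. The two inward paths are used only until they meet at the midpoint. The total probability is at least $q(T_r)^4r^{-o(1)}$. For $A$ large, all four paths remain above $\ln r$ after $T_0$.

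On this event, $[U(j+\xi r)-U(j)]/(\kappa\sqrt r)$ converges uniformly to a fixed profile. The profile is $\sqrt{|\xi|}$ for $\xi<0$, increases from $0$ to $\sqrt2$ on $[0,1]$, and is $\sqrt2-\sqrt{\xi-1}$ for $\xi>1$. Lemma 1(c) thus applies with $j'\approx j-3r$, $k'\approx k+3r$ and $S=r^{3\varepsilon}$. Both contractions exceed $cr^{-3\varepsilon}$. Letting $\varepsilon\to0$ proves $\eta^z=2\pi/\theta$.

For end-to-end correlations only the two inward paths occur, so the same proof gives $\pi/\theta$. The transverse end-to-end correlation is a single contraction. One component survives with probability $\asymp T^{-1/2}$, so its exponent is $1$ for every $\rho$.

### B. Transverse bulk correlations

*Upper bound.* Fix $K=3$; this suffices because $P_\rho(T)\ge c/T$, as shown in Section V. By Lemma 2 and the coupling, $|C^x|\le r^{-K}$ unless both chains have margin at least $-C\ln r$ at both ends of their strings. The two ends involve disjoint bonds. Brownian scaling gives

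$$[|C^x|]_{\rm av}\le P_\rho(cr/\ln^2r)^2+O(r^{-K}).\tag{10}$$

*Lower bound.* For $\rho=1$ it follows from (2), since $\eta^z=\eta^x(1)=2$. For $\rho<1$, the variable $\ln(J^x/J^y)$ is centered and nonconstant. The support of the couplings therefore contains a point $(\alpha,\beta)$ with $\alpha>\beta>0$.

Put $D=A\ln r$ with $A$ large. At each end of the strings, impose three conditions on the planar paths $V_+$ and $-V_-$.

1. The first $\varepsilon\ln r$ pairs of couplings are within $\varepsilon_0$ of $(\alpha,\beta)$. For small $\varepsilon_0$, the paths then rise at a rate at least $\gamma>0$, depending only on $\alpha,\beta$. This has probability $r^{-O(\varepsilon)}$.

2. From there until $T_0$, the paths stay between $\frac12\gamma\varepsilon\ln r$ and $1.2D$. They exceed $D$ on $[T_0/2,T_0]$. By Donsker's theorem, the probability is bounded away from zero.

3. Their continuations follow Lemma 4, with $E$ the event in (8) at time $T_r$. The inward paths are again used up to the midpoint. For the two ends together, this has probability at least $P_\rho(T_r)^2r^{-o(1)}$.

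On this event, both potentials divided by $\kappa\sqrt r$ converge uniformly to an increasing profile. It is $-\sqrt{|\xi|}$ to the left of the string, rises by $\sqrt2$ across it, and is $\sqrt2+\sqrt{\xi-1}$ to its right.

Each continuation dominates the stopped path $\hat W$, up to an error $C\ln r$. This follows from Lemma 4 on the coupled stretch, and from the profile beyond the midpoint. By monotonicity, the continuations have margin at least $-C\ln r$. For $A$ large, gluing gives

$$\Delta(t,s)\ge D/2\qquad\text{when }T_0\le\max(s,t)\le2r.\tag{11}$$

We now check condition (ii) of Lemma 3. Write $\omega=e^{-w}$, take $\omega_1=e^{-\kappa\sqrt r}$, and normalize $V(a)=0$. The bond at $b$ is treated in the same way.

For $w\le1.5D$, use (4) with endpoints near $a\pm T_0$. Conditions 1 and 2 give

$$\lambda_a,\ \mu_{a+1}\le e^{w-2D}+Se^{-w},$$

where $S$ depends only on $\alpha,\beta$ once $r$ is large. By (5), this range contributes at most $e^{-D/2}+S\omega_0$ to the integral of $\sqrt{\Theta_a}$.

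For $1.5D\le w\le\kappa\sqrt r$, we have $T_0<\tau_\pm(w)\le2r$. In (4), take $j'$ next to the minimum of $V_-$ before $\tau_-(w)$, and $k'$ next to the maximum of $V_+$ before $\tau_+(w)$. This yields

$$\lambda_a\le r^Ce^{2X_-(w)-w},\qquad \mu_{a+1}\le r^Ce^{w-2X_+(w)},$$

with $C$ independent of $A$. By (5), (6) and (11),

$$\Theta_a\le r^{2C}e^{-2d(w)}\le r^{2C-A}.$$

This range contributes $o(1)$ for $A$ large.

Finally, for even $j\in I$, take $j'\approx a-r$. Equations (4) and (5) give

$$\omega_1|R_{\omega_1}(j,j)|\le e^{2V(j')-2V(j)}+\omega_1^2\sum_{j'<n<j}e^{2V(n)-2V(j)}\le e^{-\kappa\sqrt r},$$

because the profile is increasing. Odd sites are handled from the right.

Choose $\omega_0$ with $2S\omega_0<\delta/2$, and then choose $\varepsilon_0$ as in Lemma 3. For large $r$, both strings are bounded below by a constant. Letting $\varepsilon\to0$ gives

$$[|C^x|]_{\rm av}\ge P_\rho(T_r)^2\,r^{-o(1)}.$$

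Together with (10), this identifies the transverse exponent with (8).

## V. The transverse exponent along the critical line

Write $A_T$ for the event in (8). It holds if $W_+^1\ge-1$ and $W_-^2\le1$ on $[0,T]$. These two conditions are independent, so

$$P_\rho(T)\ge c/T\qquad(T\ge1).\tag{12}$$

### A. Existence and continuity

Let $Y$ be the largest modulus of the four scalar paths on $[0,T]$, and put $Q=2(1+2Y)^2$. If $\tilde\Delta$ is the margin of the increments after $T$, then $\Delta(T+t,T+s)\le2Y+\tilde\Delta(t,s)$. Scaling gives

$$P_\rho(T')\le\mathbb E\big[1_{A_T}P_\rho(T'/Q)\big]\qquad(T'\ge2T).$$

Suppose that, for some $T$ and $a>0$,

$$\mathbb E[1_{A_T}Q^a]<1.\tag{13}$$

Since $Q\ge2$, induction over dyadic ranges of $T'$ gives $P_\rho(T')\le(2T/T')^a$ for all $T'$.

The contribution of $Y>\sqrt T\ln T$ to (13) is smaller than every power of $T$. Hence (13) holds for some $T$ whenever $a<\limsup(-\ln P_\rho(T)/\ln T)$. The limit (8) therefore exists, and (12) gives $\eta^x\le2$. Because $A_T$ is closed, (13) persists under small changes of $\rho$. Thus $\eta^x$ is lower semicontinuous.

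For the reverse inequality, let $F_r$ be the open event that, in both components,

$$\Delta_r>-1,\qquad W_+(r)>M_-(r),\qquad W_-(r)<m_+(r),\qquad W_+(r)-W_-(r)>\sqrt r.$$

Gluing gives $P_\rho(rT)\ge{\rm Prob}(F_r)P_\rho(T)$. Iterating,

$$\eta^x(\rho)\le-2\ln{\rm Prob}(F_r)/\ln r.\tag{14}$$

For $\rho<1$, apply Lemma 4 to $(W_+,-W_-)$, with $E$ the event that both margins are at least $-1/2$. This gives ${\rm Prob}(F_r)\ge P_\rho(4T_r)r^{-o(1)}$. So $\eta^x$ is the infimum of the bounds (14).

Each bound is upper semicontinuous in $\rho$, since $F_r$ is open. Hence $\eta^x$ is continuous on $[-1,1)$. Continuity at $1$ follows from lower semicontinuity, $\eta^x\le2$, and the value $\eta^x(1)=2$ found below.

### B. Strict monotonicity

We use a local modification in the spirit of Aizenman and Grimmett [15].

Let $T=2^n$, and expand $W_+^i$ and $-W_-^i$ in the Lévy–Ciesielski basis on $[0,T]$. The coefficients form independent standard Gaussian pairs with correlation $-\rho$. All basis functions are nonnegative, so the event for component $i$ is increasing in its coefficients.

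Given all other coefficients, $A_T$ therefore requires one pair to exceed two thresholds $(a^1,a^2)$. By Plackett's identity [16], the derivative of ${\rm Prob}(A_T)$ with respect to that pair's correlation is

$$\mathbb E\,\varphi(a^1,a^2)\ge0,\tag{15}$$

where $\varphi$ is the pair's density, taken as zero at infinite thresholds. In particular, raising correlations cannot lower the probability. For infinitely many pairs, this follows by conditioning on finitely many coefficients and using martingale convergence.

Call $k\in\{0,\dots,n-1\}$ *good* if all four paths have modulus at most $\Lambda2^{k/2}$ on $[0,2^{k+1}]$. For a large constant $\Lambda$, at least half the scales are good, except with probability $T^{-2}$. Indeed, for one path,

$$\sum_k2^{-k/2}\sup_{t\le2^{k+1}}|W(t)|\le C\sum_kO_k,$$

where the $O_k$ are the normalized oscillations on successive dyadic intervals. They are independent and have Gaussian tails, so Chernoff's bound applies.

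Take a configuration in $A_T$ for which $k$ is good. Measure heights in units of $\Lambda2^{k/2}$. Let $e,e'$ be the tents of unit height on the first and second halves of $[2^k,2^{k+1}]$. In each component, make the change

$$W_+\to W_+-b_0e+b_3e',\qquad W_-\to W_--b_1e+b_2e',$$

with $b_1\in[3,4]$, $b_2\in[4,5]$ and $b_3\in[7,8]$.

*For $b_0=8$ the event fails.* Take $t$ at the apex of $e$ and $s$ at the apex of $e'$. Then $M_+\le1$, $M_-\ge3$, $m_+\le-7$ and $m_-\ge-5$. So $\Delta(t,s)\le-2$ in these units.

*For $b_0=0$ the event still holds.* If $s$ precedes the support of $e'$, use monotonicity. For later $s$, the new $m_-(s)$ is at most both its old value and $-2$. This settles $t\le2^{k+1}$, where $m_+(t)\ge-1$. For $t>2^{k+1}$, the new extrema satisfy

$$M_+\ge\max(M_+^{\rm old},6),\qquad M_-\le\max(M_-^{\rm old},6),\qquad m_+\ge m_+^{\rm old}.$$

Whichever comparison ensured the margin condition before the change still ensures it.

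Now condition on everything except these eight coefficients. Suppose some choice of them lies in $A_T$ with $k$ good. Then, with conditional probability at least $c$, both thresholds for the coefficient of $e$ in $W_+$ lie in a fixed bounded interval. Here $c$ is uniform in $k$, $n$, and correlations in a compact subset of $(-1,1)$.

The derivative (15) for this pair is thus at least $c\,{\rm Prob}(A_T,\ k\text{ good})$. Summing over $k$ and using (12) gives at least $c'n\,{\rm Prob}(A_T)$.

For $-1<\rho<\rho'<1$, start from the law at $\rho'$. First raise the correlations of these $n$ pairs to $-\rho$, and then raise all the others. The estimates hold throughout, since each scalar path remains Brownian and the probability only increases. We obtain

$$\ln P_\rho(T)-\ln P_{\rho'}(T)\ge c'n(\rho'-\rho).$$

Hence $\eta^x(\rho')>\eta^x(\rho)$.

### C. Special points and bounds

*The point $\rho=-1$.* The two components coincide. A $w$-minimum of a two-sided Brownian path is a point from which the path rises by $w$ on both sides before going lower. Maxima are defined likewise, and consecutive $w$-extrema bound a $w$-slope. Cheliotis [10, Corollary 1] proved that the slope containing the origin keeps its direction for $1\le w\le\Gamma$ with probability asymptotic to $c\,\Gamma^{-(3-\sqrt5)/2}$.

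This direction is given by the sign of $d(w)$ whenever $d(w)\ne0$. To see this, suppose $d(w)>0$. Consider the interval from the first minimizer of $W_-$ on $[0,\tau_-(w)]$ to the first maximizer of $W_+$ on $[0,\tau_+(w)]$. Across it the path rises by $w+d(w)$, and it contains no fall of size $w$. It therefore lies in one ascending slope. The case $d(w)<0$ is symmetric.

We always have $|d(w)|\le w$. By the range form, an ascending slope for $1\le w\le\sqrt T\ln T$ thus implies $A_T$, apart from a superpolynomially small probability.

Conversely, with positive probability (7) holds at time $1$, with $D=u=1$ and both ranges below $4$. If the subsequent increments satisfy $A_T$, gluing gives $d(w)>0$ for $4\le w\le\sqrt T/\ln T$, with a similarly small exception. Hence

$$\eta^x(-1)=(3-\sqrt5)/2.$$

*The point $\rho=0$.* Independence gives $P_0=P_{-1}^2$, so $\eta^x(0)=3-\sqrt5$.

*The point $\rho=1$.* Now $W^2_\pm=-W^1_\pm$, so the two functions $d$ are opposite. Apart from a superpolynomially small probability, $A_T$ forces $|d(w)|\le1$ for $w\le\Gamma=\sqrt T/\ln T$.

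At time $\tau_\pm(w)$, each path is at its maximum or its minimum, and $X_\pm$ has slope $1$ or $0$ accordingly. By the strong Markov property, the increments of $X_\pm$ on $[w,2w]$, rescaled by $w$, depend only on this state. By gambler's ruin, the slope does not switch there with probability $1/2$. The first switching point has no atoms.

The two independent rescaled increments therefore coincide with probability at most $1/4$. So the conditional probability that $|d|\le1$ throughout $[w,2w]$ is at most $1/4+o(1)$ as $w\to\infty$. Multiplying over dyadic scales gives $P_1(T)\le\Gamma^{-2+o(1)}$. With (12), this proves $\eta^x(1)=2$.

*Bounds.* Gaussian hypercontractivity and its reverse form [17] apply to the indicator of the one-component event. They give $P_\rho\le P_{-1}^{2/(1-\rho)}$ for $\rho\le0$, and the opposite inequality for $0\le\rho<1$. These are the bounds in the Theorem, whose proof is now complete.

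## VI. Discussion

The XY and XX exponents of [5] belong to a line of universality classes labeled by the single number $\rho$. The transverse exponent alone distinguishes all of them, and it takes every value in $[(3-\sqrt5)/2,\,2]$ exactly once.

As an example, let $J^{x,y}=Je^{\pm A}$ with independent $J$ and centered $A$. Then

$$\rho=\frac{{\rm var}\ln J-{\rm var}A}{{\rm var}\ln J+{\rm var}A}.$$

Any nonzero random anisotropy gives $\eta^x<2<\eta^z$. The common random-singlet exponent therefore splits immediately, and it does so continuously.

Three questions remain open here. We have no closed formula for $\eta^x(\rho)$ away from $\rho=0,\pm1$. Our estimates leave factors $r^{o(1)}$, so they do not decide the logarithmic corrections discussed in [5,6]. Finally, the proof uses free fermions and does not cover the interacting XYZ line conjectured in [8].

## Appendix A: Proof of Lemma 1

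(a) The recursions and monotonicity give

$$Z=f_pg_{p+1}+f_{p+1}g_p\ge(1+\omega^2c_pc_q)f_pg_q\ge(1+\omega^2c_pc_q)f_jg_k.$$

Insert this in (3) and integrate over $\omega$.

(b) Since $Z\ge f_{j+1}g_j$ and $g_j\ge\omega c_kg_k$, Eq. (4) gives

$$\frac{f_jg_k}{Z}\le\frac1{\omega^2c_{j'}c_k}+\frac{S'}{c_k},\qquad S'=\sum_{j'<n<j,\ n\ \rm odd}c_n.$$

Combining this with the bound in (a),

$$\frac{f_jg_k}{Z}\le\min\Big(1,\frac1{\omega^2c_{j'}c_k}\Big)+\min\Big(\frac{S'}{c_k},\frac1{\omega^2c_jc_k}\Big).$$

Now use $\int_0^\infty\min(x,y/\omega^2)\,d\omega=2\sqrt{xy}$.

(c) Normalize $V(j)=0$, and put $u=V(k)$ and $\omega_*=e^{-u}/(2S)$. For $\omega_*/2\le\omega\le\omega_*$, Eq. (4) and the hypotheses give

$$\frac{f_{j+1}}{f_j}=\lambda_{j-1}+\omega c_j\le2\omega S,\qquad \frac{g_j}{g_{j+1}}=\mu_{j+2}+\omega c_{j+1}\le2\omega e^{2u}S.$$

At an end of the chain the corresponding $\lambda$ or $\mu$ vanishes, so no condition is needed there. The product of the two ratios is at most $1$, hence $f_jg_{j+1}/Z\ge1/2$. Also,

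$$g_{j+1}-g_k=\omega\sum_{j<n<k,\ n\ \rm even}c_ng_n\le\omega Sg_j\le g_{j+1}/2.$$

Thus $|R_\omega(j,k)|\ge e^u/4$ on this interval. The integrand in (3) has constant sign, so $G(j,k)\ge1/(8\pi S)$.

## Appendix B: Proofs of Lemmas 2 and 3

*Lemma 2.* By reflection, consider the left bond and put $a=0$. Choose $s,t$ with $\Delta(t,s)\le-D$. Take an odd $j\le-1$ within two sites of $-s$, and an even $k\ge2$ within two sites of $t$.

Fix the Ising spins on the bonds $(j-1,j)$ and $(k,k+1)$ to $+$. By Griffiths' inequality [18], applied through the Trotter representation, this can only increase the correlation. Hence $\Sigma(I)$ is at most the string on $[1,k]$ in the isolated Majorana chain $[j,k]$.

In that chain, the odd–even block $N$ of $h^{-1}$ has entries $\pm e^{V(p)-V(q)}$ for $p<q$, and zero otherwise. The signs factorize. Its part with $p<0<q$ thus has the form $\zeta uv^T$, with unit vectors $u$ supported on the left and $v$ on the right. Moreover,

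$$\ln\zeta\ge M_-(s)-m_+(t)-C\ell.$$

Every other entry is bounded by the exponential of one of the two ranges, up to a factor $e^{C\ell}$. Since $\Delta(t,s)\le-D$, the difference $M_--m_+$ exceeds both ranges by at least $D$. Therefore

$$\|N-\zeta uv^T\|\le\epsilon\zeta,\qquad \epsilon=C|I|e^{C\ell-D}.$$

We may assume $\epsilon\le1$. Write $N=O|N|$ for the polar decomposition, so that $O$ is the odd–even block of ${\rm sgn}\,h$. Then

$$(|N|-\zeta)v=(|N|+\zeta)^{-1}(N^TN-\zeta^2)v$$

has norm at most $C\epsilon\zeta$, and it follows that $\|Ov-u\|\le C\epsilon$. Since $u$ vanishes on $[1,k]$, the restriction of $O$ to this interval has a singular value at most $C\epsilon$. Its other singular values are at most $1$, which proves the lemma.

*Lemma 3.* Let $B=\Pi_{I^c}({\rm sgn}\,h)\Pi_I$. Since $({\rm sgn}\,h)^2=1$,

$$\Sigma(I)^4=\det(1-B^TB).$$

It suffices to prove $\|B\|_2\le C$ and $\|B\|\le1-\delta$, for then the determinant is at least $e^{-C^2/\delta}$.

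Split the integral (3) at $\omega_1$ and $\omega_0$. The low-frequency part is $(2/\pi)\arctan(\omega_1/h)$, whose square is at most $\omega_1^2/(h^2+\omega_1^2)=\omega_1{\rm Im}\,R_{\omega_1}$. The middle part is controlled by (5). Condition (ii) therefore gives

$$\|B-\Pi_{I^c}F(h)\Pi_I\|_2\le\delta,\qquad F(E)=\frac2\pi\arctan\frac E{\omega_0}.$$

For the high-frequency part $F(h)$, use (5) and $\Theta_j\le J_{\max}/\omega$. This proves $\|B\|_2\le C$.

Next, let $h^0$ be the infinite chain with hoppings $\alpha,\beta$. In Fourier space, ${\rm sgn}\,h^0$ has off-diagonal entry

$$e^{i\phi}=\frac{\alpha+\beta e^{iq}}{|\alpha+\beta e^{iq}|},\qquad |\phi|\le\phi_0=\arcsin(\beta/\alpha).$$

It is therefore within $\sin\phi_0$ of $\cos\phi_0$ times the operator exchanging the ends of every $x$-bond. That operator commutes with $\Pi_I$, so

$$\|\Pi_{I^c}({\rm sgn}\,h^0)\Pi_I\|\le\beta/\alpha.$$

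For small $\omega_0$, we have $|F-{\rm sgn}|\le\delta$ on the spectrum of $h^0$, which avoids $(\beta-\alpha,\alpha-\beta)$. Choose a polynomial $p$ within $\delta$ of $F$ on $[-2J_{\max},2J_{\max}]$.

The block $\Pi_{I^c}p(h)\Pi_I$ depends continuously on finitely many hoppings near the two ends of $I$. For suitable $n_0,\varepsilon_0$, condition (i) puts it within $\delta$ of the same block for $h^0$. Adding the five errors gives $\|B\|\le\beta/\alpha+5\delta=1-\delta$.

## Appendix C: Proof of Lemma 4

Let $E'$ be the part of $E$ on which every component satisfies

$$|W(t)|\le\sqrt{T_r}\ln r\quad(t\le T_r),\qquad |W(t)-W(T_r)|\le\sqrt{\kappa t}\quad(T_r\le t\le4r).$$

The first condition fails with superpolynomially small probability. The second is independent of $E$. It involves $O(\ln\ln r)$ dyadic scales, and fails on each with probability $O(e^{-c\kappa})$. Hence ${\rm Prob}(E')=(1-o(1)){\rm Prob}(E)$.

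Add to every component the function $\phi(t)=\kappa t/\sqrt{T_r}$ for $t\le T_r$, continued as $\kappa\sqrt t$ afterwards. Every path in $E'+\phi$ has the required properties, with $\hat W=W-\phi$.

The squared Cameron–Martin norm of this shift is $O(\kappa^2\ln\ln r)=o(\ln r)$. The Cameron–Martin formula and Hölder's inequality give, for every $p>1$,

$${\rm Prob}(E'+\phi)\ge{\rm Prob}(E')^p\,e^{-C_p\|\phi\|^2}.$$

Since ${\rm Prob}(E)\ge r^{-C}$, letting $p$ decrease to $1$ sufficiently slowly proves the lemma.
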